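\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\rr^N}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\gm}{\gamma}
\newcommand{\gH}{\gamma_{\mathsf H}}
\newcommand{\data}{\mathfrak{data}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\rho}{\varrho}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Nonlocal Harnack estimates from one lemma]{Nonlocal intrinsic Harnack estimates\\ from a single comparison lemma}
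\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Liao's intrinsic Harnack and representation type estimates for parabolic equations of fractional $p$-Laplace type with measurable kernels and $p>2$. All of them follow from one comparison lemma, applied once to $u$ and once to $-u$. The proof needs no Sobolev embedding, no cutoff functions, no expansion of positivity and no previously known regularity estimate. The strong maximum principle follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

For the degenerate equation
\[
\partial_t u-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,\qquad p>2,
\]
the Harnack inequality holds on a time scale that depends on the solution. DiBenedetto \cite{DB} proved that a nonnegative solution with $u_o=u(x_o,t_o)>0$ satisfies
\[
u_o\le \gm\inf_{B_\rho(x_o)}u(\cdot,t_o+c\,u_o^{2-p}\rho^{p}),
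\]
if the domain is large enough. The extension to measurable coefficients, due to DiBenedetto, Gianazza and Vespri \cite{DGV}, rests on a delicate expansion of positivity. The purpose of this note is to show that the nonlocal counterpart of their theorem has an elementary proof.

\subsection{The fractional equation}
Harnack inequalities for nonlocal equations with measurable kernels were proved in \cite{DKP,Coz} for elliptic problems of $p$-growth, and in \cite{KW} for linear parabolic problems. We consider
\begin{equation}\label{Eq:pde}
\partial_t u+\mathrm{p.v.}\int_{\rn}\mathsf K(x,y,t)\,\Phi_p\big(u(x,t)-u(y,t)\big)\dy=0\quad\text{in } E_T:=E\times(0,T].
\end{equation}
Here $E\subset\rn$ is open, $p>2$, and $\Phi_p(\xi):=|\xi|^{p-2}\xi$. The kernel is measurable, and for some $s\in(0,1)$ and $C_o,C_1>0$ it satisfies
\begin{equation}\label{Eq:K}
\frac{C_o}{|x-y|^{N+sp}}\le \mathsf K(x,y,t)=\mathsf K(y,x,t)\le\frac{C_1}{|x-y|^{N+sp}}\quad\text{a.e.}
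\end{equation}
We write $\data:=\{s,p,N,C_o,C_1\}$. The following is the main result of Liao \cite[Theorem~1.1]{Liao}.

\begin{theorem}[Harnack type estimates]\label{Thm:1}
There are constants $\gH>1$ and $\kappa,\sigma\in(0,1)$, depending only on the $\data$, with the following property. Let $u$ be a continuous local weak solution of \eqref{Eq:pde}--\eqref{Eq:K} with $u\ge0$ in $E_T$. Let $(x_o,t_o)\in E_T$ be a point where $u_o:=u(x_o,t_o)>0$, and put $\theta_\sigma:=(\sigma u_o)^{2-p}$ and $\theta_1:=u_o^{2-p}$. Suppose that
\begin{equation}\label{Eq:domain}
B_{100\rho}(x_o)\times\big(t_o-2\theta_\sigma(8\rho)^{sp},\,t_o+2\theta_\sigma(8\rho)^{sp}\big]\subset E_T
\end{equation}
and
\begin{equation}\label{Eq:tail}
\gH\int_{t_o-2\theta_\sigma(8\rho)^{sp}}^{t_o+2\theta_\sigma(8\rho)^{sp}}\int_{\rn\setminus B_\rho(x_o)}\frac{u_-^{p-1}(x,t)}{|x-x_o|^{N+sp}}\dx\dt\le\sigma u_o .
\end{equation}
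Then $u$ satisfies
\begin{itemize}
\item[(i)] the intrinsic Harnack estimate
\begin{equation}\label{Eq:harnack}
\sigma\sup_{B_\rho(x_o)}u(\cdot,t_o-\kappa\theta_1\rho^{sp})\le u_o\le\sigma^{-1}\inf_{B_\rho(x_o)}u(\cdot,t_o+\kappa\theta_\sigma\rho^{sp});
\end{equation}
\item[(ii)] the representation type estimate
\begin{equation}\label{Eq:repr}
\begin{aligned}
\frac{\kappa\sigma}{\gH}\int_{t_o-\kappa\theta_1(2\rho)^{sp}}^{t_o-\kappa\theta_1\rho^{sp}}&\int_{\rn}\frac{u_+^{p-1}(x,t)}{(\rho+|x-x_o|)^{N+sp}}\dx\dt\\
&\le u_o\le\gH\int_{t_o-2^{p-1}\theta_1\rho^{sp}}^{t_o}\int_{\rn}\frac{u_+^{p-1}(x,t)}{(\rho+|x-x_o|)^{N+sp}}\dx\dt .
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The proof works for every sufficiently small $\sigma$, with the same $\kappa$ and $\gH$. It also gives the left inequality in \eqref{Eq:harnack} at all times in $[t_o-\kappa\theta_1\rho^{sp},t_o]$, and the right one at all times in $[t_o,t_o+\kappa\theta_\sigma\rho^{sp}]$. That no waiting time is needed was shown in \cite{Pra,CDS}.
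\end{remark}

We also recover \cite[Theorem~1.2]{Liao}, and for this only the super-solution property is needed.

\begin{theorem}[Strong maximum principle]\label{Thm:2}
Let $u$ be a continuous local weak super-solution of \eqref{Eq:pde}--\eqref{Eq:K} with $u\ge0$ a.e.\ in $\rn\times(0,T)$, and let $(x_o,t_o)\in E\times(0,T)$. If $u(x_o,t_o)=0$, then $u$ vanishes a.e.\ in $\rn\times(0,t_o]$. If $u(x_o,t_o)>0$, then $u$ is positive in $E\times[t_o,T)$.
\end{theorem}

\subsection{Method of proof}
The proof in \cite{Liao} combines seven measure theoretical lemmas, an expansion of positivity, and a separate $L^\infty$-estimate that is refined by interpolation. Three other arguments are known to us.

Prasad \cite{Pra} obtains the forward estimate from the modulus of continuity in \cite{Liao-mod}, a De Giorgi lemma, and comparison with the solution of an auxiliary Dirichlet problem. Savchenko, Skrypnik and Yevgenieva \cite{SSY} treat doubly nonlinear equations. They reduce the Harnack estimates to an $L^\infty$-estimate and a weak Harnack inequality, and prove the latter by expansion of positivity. The closest work, and the most direct so far, is that of Cassanello, De Filippis and Stanko \cite{CDS}, also on doubly nonlinear equations. They replace the expansion of positivity by a De Giorgi iteration with moving levels, based on a Caccioppoli inequality and the parabolic Sobolev embedding. The bound from above still comes from a separate $L^\infty$-estimate.

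As in \cite{SSY,CDS}, we deduce Theorem~\ref{Thm:1} from two one-sided bounds. Given $(x_o,t_o)$ and $\rho,\tau>0$, put
\begin{equation}\label{Eq:PH}
\mathsf P_\pm=\mathsf P_\pm(x_o,t_o;\rho,\tau):=\int_{t_o-\tau}^{t_o}\int_{\rn}\frac{u_\pm^{p-1}(y,t)}{(\rho+|y-x_o|)^{N+sp}}\dy\dt,\qquad
\mathsf H:=\Big(\frac{\rho^{sp}}{\tau}\Big)^{\frac1{p-2}}.
\end{equation}
The two bounds are
\begin{equation}\label{Eq:two-sided}
\gm^{-1}\min\{\mathsf H,\mathsf P_+\}-\mathsf P_-\le u(x_o,t_o)\le\max\{\mathsf H,\gm\mathsf P_+\}.
\end{equation}
They are essentially known; see \cite[Lemma~3.2]{CDS} and \cite[Proposition~1.2]{SSY}. Our contribution is that both follow from the same lemma, and that this lemma can be proved directly from the weak formulation. There are two ingredients.

\smallskip
$\bullet$ \emph{Truncation along a cone.} We truncate $u$ along $g(t)+A|x|+k$, where $g$ is a moving level. The truncation has compact support in space and vanishes at the initial time. Hence no cutoff function is needed, and the whole iteration takes place in one fixed cylinder.

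\smallskip
$\bullet$ \emph{Damping by the nonlocal term.} Suppose that $u$ exceeds the cone only on a set $S$ of small measure. A point $x\in S$ is pulled down by the points outside $S$, whose total weight is
\begin{equation}\label{Eq:geom}
\int_{\rn\setminus S}\frac{\mathrm{d}y}{|x-y|^{N+sp}}\ge\gm^{-1}|S|^{-\frac{sp}N}.
\end{equation}
So the $L^2$-norm of the truncation obeys an ordinary differential inequality with large damping. This gives De Giorgi's recursion at once, without any embedding theorem. The same interaction, at a fixed small scale, gives the upper bound in \eqref{Eq:two-sided} directly with the exponent $p-1$, so no interpolation is needed either.

\smallskip
Several devices are borrowed. Additive barriers in De Giorgi's method, and the favorable interaction between points above and below a level, appear in \cite{CCV}. Levels that absorb the tail come from \cite{KW}. Barriers driven by the solution itself are used in \cite{Sil,Pra}, and the level in \S\,\ref{S:lower} is, up to a linear term, that of \cite{CDS}. Inequality \eqref{Eq:geom} underlies Savin and Valdinoci's proof of the fractional Sobolev inequality; see \cite[\S\,6]{DPV}. The way we use it resembles the nonlinear maximum principle of \cite{CV}. The selection of a point in \S\,\ref{S:upper} goes back to \cite{KS}, and variants of it occur in \cite{Liao,Pra}. No result of these papers is used below.

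\subsection{Definitions and notation}
We use the notion of solution of \cite{Liao}. For a function $\phi$ on $\rn$ write
\[
\mathscr E(t;\phi):=\int_{\rn}\int_{\rn}\mathsf K(x,y,t)\,\Phi_p\big(u(x,t)-u(y,t)\big)\big(\phi(x)-\phi(y)\big)\dy\dx .
\]

\begin{definition}\label{Def}
Let $u:\rn\times(0,T]\to\rr$ be measurable, with
\[
u\in C_{\loc}(0,T;L^2_{\loc}(E))\cap L^p_{\loc}(0,T;W^{s,p}_{\loc}(E)).
\]
We call $u$ a local weak sub(super)-solution if, for every $[t_1,t_2]\subset(0,T]$,
\begin{equation}\label{Eq:integrable}
\int_{t_1}^{t_2}\int_{\rn}\frac{|u(x,t)|^{p-1}}{1+|x|^{N+sp}}\dx\dt<\infty
\end{equation}
and
\begin{equation}\label{Eq:weak}
\int_E u\vp\dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\int_E u\,\partial_t\vp\dx\dt+\int_{t_1}^{t_2}\mathscr E\big(t;\vp(\cdot,t)\big)\dt\le(\ge)\,0
\end{equation}
for all nonnegative $\vp\in W^{1,2}_{\loc}(0,T;L^2(E))\cap L^p_{\loc}(0,T;W^{s,p}_o(E))$. A local weak solution is both a sub-solution and a super-solution.
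\end{definition}

Note that $u$ is a super-solution exactly when $-u$ is a sub-solution. ``Continuous'' means continuous in $E_T$. We write $\xi_\pm:=\max\{\pm\xi,0\}$ and $B_r:=B_r(0)$. The letter $\gm\ge1$ denotes constants that depend only on the $\data$ and may change from line to line. We set
\[
\omega(y):=(1+|y|)^{-N-sp},\qquad F_\pm(t):=\int_{\rn}u_\pm^{p-1}(y,t)\,\omega(y)\dy .
\]
By \eqref{Eq:integrable}, the functions $F_\pm$ are integrable on compact time intervals.

To \emph{rescale at $(x_o,t_o)$ with parameters $k,\rho>0$} means to pass to
\[
\tilde u(x,t):=k^{-1}u(x_o+\rho x,\ t_o+k^{2-p}\rho^{sp}t).
\]
This is a sub(super)-solution in the transformed domain, with the kernel
\[
\rho^{N+sp}\,\mathsf K(x_o+\rho x,\ x_o+\rho y,\ t_o+k^{2-p}\rho^{sp}t),
\]
which again satisfies \eqref{Eq:K}. If $\tilde F_\pm$ are formed with $\tilde u$, a change of variables gives
\begin{equation}\label{Eq:scaling}
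\int_{t_1}^{t_2}\tilde F_\pm\dt=\frac1k\int_{t_o+k^{2-p}\rho^{sp}t_1}^{t_o+k^{2-p}\rho^{sp}t_2}\int_{\rn}\frac{u_\pm^{p-1}(y,t)}{(\rho+|y-x_o|)^{N+sp}}\dy\dt .
\end{equation}
After rescaling we drop the tildes.

\subsection{Organization}
We derive an energy estimate in \S\,\ref{S:energy} and the comparison lemma in \S\,\ref{S:comparison}. The bounds \eqref{Eq:two-sided} are proved in \S\,\ref{S:pointwise}. Theorems~\ref{Thm:1} and~\ref{Thm:2} follow in \S\,\ref{S:harnack} and \S\,\ref{S:smp}.

\section{A local energy estimate}\label{S:energy}

In this section and the next, $u$ is a continuous sub-solution in a domain that contains $\overline B_3\times[-\tau,0]$. The function $g$ is absolutely continuous on $[-\tau,0]$, and $A,\Lambda\ge1$. We put
\[
v(x,t):=u(x,t)-g(t),\qquad w(x,t):=v(x,t)-A|x|,
\]
and $c_o:=2^{2-p}C_o$, $c_1:=2^{N+sp+1}C_1$. We assume that
\begin{equation}\label{Eq:H1}
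v\le A\quad\text{in }B_3\times[-\tau,0],
\end{equation}
and that, for a.e.\ $t\in(-\tau,0)$ and all $x\in B_1$,
\begin{equation}\label{Eq:H2}
g'(t)+c_o\int_{\rn}\frac{v_-^{p-1}(y,t)}{|x-y|^{N+sp}}\dy\ge\Lambda+c_1\int_{\rn}v_+^{p-1}(y,t)\,\omega(y)\dy .
\end{equation}
The integral on the left is allowed to be infinite. By \eqref{Eq:H1} we have $w\le0$ for $1\le|x|<3$. Hence, for $j\ge0$,
\[
a(j):=\sup_{t\in[-\tau,0]}\big|\{x\in B_3:\ w(x,t)>j\}\big|\le|B_1| .
\]

\begin{proposition}\label{Prop:energy}
Assume \eqref{Eq:H1} and \eqref{Eq:H2}. Let $j\ge0$ be such that $a:=a(j)>0$, let $h>0$, and put $\vp:=(w-j-h)_+\chi_{B_3}$. Then, for $-\tau\le t_1<t_2\le0$,
\[
\frac12\int_{B_1}\vp^2\dx\Big|_{t_1}^{t_2}+\Big(\Lambda+\frac{h^{p-1}}{\gm\, a^{sp/N}}\Big)\int_{t_1}^{t_2}\int_{B_1}\vp\dx\dt\le\gm A^p a\,(t_2-t_1).
\]
\end{proposition}

\begin{proof}
Write $k:=j+h$ and $Y(t):=\int_{B_1}\vp^2(x,t)\dx$. The function $\vp$ is continuous, vanishes outside $B_1$, and satisfies $0\le\vp\le A$. By continuity we may assume $-\tau<t_1<t_2<0$.

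\smallskip
\underline{\it Step 1.} We first justify testing with $\vp$, that is,
\begin{equation}\label{Eq:tested}
\frac12Y\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\Big[g'(t)\int_{B_1}\vp\dx+\mathscr E\big(t;\vp(\cdot,t)\big)\Big]\dt\le0 .
\end{equation}
Let $0<\varepsilon<t_1+\tau$. For a.e.\ $t\in(t_1,t_2)$, we may use $\vp(\cdot,t)$ as a time-independent test function in \eqref{Eq:weak} on $[t-\varepsilon,t]$. Since $\xi\mapsto\frac12(\xi-k)_+^2$ is convex, this gives
\[
\frac{Y(t)-Y(t-\varepsilon)}2+\big(g(t)-g(t-\varepsilon)\big)\int_{B_1}\vp(x,t)\dx+\int_0^\varepsilon\mathscr E\big(t-\eta;\vp(\cdot,t)\big)\dd\eta\le0 .
\]
Divide by $\varepsilon$, integrate over $(t_1,t_2)$, and let $\varepsilon\to0$. The first two terms converge because $Y$ is continuous and $g$ is absolutely continuous.

The third term converges because time translations are continuous in $L^{p'}$ and in $L^1$. Indeed, on $B_3\times B_3$ the integrand of $\mathscr E$ is the product of
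\[
\mathsf K\,|x-y|^{\frac{N+sp}p}\,\Phi_p\big(u(x,t)-u(y,t)\big)\in L^{p'}\quad\text{and}\quad\frac{\vp(x,t)-\vp(y,t)}{|x-y|^{(N+sp)/p}}\in L^p,
\]
as functions of $(x,y,t)$. On $B_1\times(\rn\setminus B_3)$ it is the product of $\mathsf K\,\Phi_p(u(x,t)-u(y,t))$, which is in $L^1$ by \eqref{Eq:integrable}, and the bounded function $\vp(x,t)$. The same applies with $x$ and $y$ exchanged, and elsewhere the integrand vanishes.

\smallskip
\underline{\it Step 2.} We bound $\mathscr E:=\mathscr E(t;\vp(\cdot,t))$ from below for a.e.\ fixed $t$, which we omit from the notation. By symmetry,
\[
\mathscr E=2\iint_{\{\vp(x)>\vp(y)\}}\mathsf K(x,y)\,\Phi_p\big(v(x)-v(y)\big)\big(\vp(x)-\vp(y)\big)\dy\dx .
\]
In this integral $x$ belongs to $S:=\{\vp>0\}\subset B_1$. Note that $|S|\le a$, and that $v>0$ on $S$.

If $y\notin B_3$, then $\vp(y)=0$ and $|x-y|\ge\frac12(1+|y|)$. Moreover, since $v(x)>0$,
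\begin{equation}\label{Eq:far}
\Phi_p\big(v(x)-v(y)\big)\ge v_-^{p-1}(y)-v_+^{p-1}(y).
\end{equation}

If $y\in B_3$, put $\xi:=w(x)-w(y)$, $\zeta:=A(|x|-|y|)$ and $e:=\vp(x)-\vp(y)$. Then $v(x)-v(y)=\xi+\zeta$ and $0<e\le\xi$. We claim that
\begin{equation}\label{Eq:near}
\begin{aligned}
\Phi_p(\xi+\zeta)\,e&\ge(\xi/2)^{p-1}e-4|\zeta|^p\\
&\ge2^{1-p}\big[v_-^{p-1}(y)+h^{p-1}\chi_{\{w\le j\}}(y)\big]\vp(x)-4A^p|x-y|^p .
\end{aligned}
\end{equation}
The first inequality is clear if $\xi\ge2|\zeta|$, since then $\xi+\zeta\ge\xi/2$. If $\xi<2|\zeta|$, it follows from $\Phi_p(\xi+\zeta)\ge-|\zeta|^{p-1}$, $(\xi/2)^{p-1}\le|\zeta|^{p-1}$ and $e\le2|\zeta|$. As for the second, the bracket vanishes if $w(y)>j$, because $v\ge w$. If $w(y)\le j$, then $e=\vp(x)$ and $\xi\ge h+(j-w(y))\ge h+v_-(y)$, so $\xi^{p-1}$ is at least the bracket.

The bracket also vanishes for those $(x,y)\in S\times B_3$ with $\vp(y)\ge\vp(x)$. Therefore \eqref{Eq:far}, \eqref{Eq:near} and \eqref{Eq:K} give
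\begin{align*}
\mathscr E\ge{}&\int_S\vp(x)\Big[c_o\int_{\rn}\frac{v_-^{p-1}(y)}{|x-y|^{N+sp}}\dy-c_1\int_{\rn}v_+^{p-1}\omega\dy\Big]\dx\\
&+c_oh^{p-1}\int_S\vp(x)\int_{B_3\cap\{w\le j\}}\frac{\mathrm{d}y}{|x-y|^{N+sp}}\dx-8C_1A^p\int_S\int_{B_3}\frac{\mathrm{d}y\dx}{|x-y|^{N-(1-s)p}} .
\end{align*}
By \eqref{Eq:H2}, the first bracket is at least $\Lambda-g'(t)$. Since $s<1$, the last double integral is at most $\gm a$. For the middle term, let $r:=2(a/|B_1|)^{1/N}\le2$. For $x\in S$, the ball $B_r(x)$ lies in $B_3$ and has measure at least $2a$. So $w\le j$ on a subset of $B_r(x)$ of measure at least $a$, and
\[
\int_{B_3\cap\{w\le j\}}\frac{\mathrm{d}y}{|x-y|^{N+sp}}\ge\frac a{r^{N+sp}}\ge\frac1{\gm\,a^{sp/N}} .
\]
Inserting these bounds in \eqref{Eq:tested} proves the proposition.
\end{proof}

\section{The comparison lemma}\label{S:comparison}

The next lemma says that $u$ cannot rise much above a level satisfying \eqref{Eq:H2}. There is no restriction on the length $\tau$ of the time interval.

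\begin{lemma}\label{Lm:comp}
For every $A\ge1$ there is $\Lambda=\Lambda(\data,A)\ge1$ with the following property. If \eqref{Eq:H1} and \eqref{Eq:H2} hold, and $v(\cdot,-\tau)\le0$ in $B_3$, then
\[
u(0,0)\le g(0)+\tfrac12 .
\]
\end{lemma}

\begin{proof}
Let $j$, $h\le1$, $a$, $\vp$ and $Y$ be as in Proposition~\ref{Prop:energy} and its proof, and put $\alpha:=sp/(2N)$. We use $\vp\ge\vp^2/A$, and $\Lambda+X\ge\sqrt{\Lambda X}$ for $X\ge0$. The proposition then gives
\[
\frac12Y\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}(\nu-\mu Y)\dt,\qquad\text{where}\quad\nu:=\gm A^pa,\quad\mu:=\frac{\sqrt\Lambda\,h^{(p-1)/2}}{\gm A\,a^{\alpha}} .
\]
Since $Y(-\tau)=0$, it follows that $Y\le\nu/\mu$ on $[-\tau,0]$. Indeed, if $Y(t_2)>\nu/\mu$, let $t_1$ be the last time before $t_2$ at which $Y=\nu/\mu$. Then the left side above is positive and the right side is not.

In $B_3$ we have $\vp>h$ wherever $w>j+2h$. Hence
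\[
a(j+2h)\le h^{-2}\sup Y\le\gm A^{p+1}\Lambda^{-\frac12}\,h^{-2p}\,a(j)^{1+\alpha},
\]
where we used $\frac{p+3}2\le2p$. The resulting bound for $a(j+2h)$ is trivially true if $a(j)=0$. Take $j=j_n:=\frac12(1-2^{-n})$ and $h=2^{-n-3}$. For $a_n:=a(j_n)$ we obtain
\[
a_{n+1}\le\gm_*A^{p+1}\Lambda^{-\frac12}\,4^{pn}a_n^{1+\alpha},\qquad a_0\le|B_1|,
\]
with $\gm_*=\gm_*(\data)$. Fix $\Lambda\ge1$ so large that $\gm_*A^{p+1}\Lambda^{-1/2}|B_1|^\alpha\le4^{-p/\alpha}$. Then $a_n\le4^{-pn/\alpha}|B_1|$ for all $n$, by induction. Thus $a(\frac12)=0$, and $w(0,0)\le\frac12$ by continuity.
\end{proof}

\section{Pointwise bounds}\label{S:pointwise}

Each bound in \eqref{Eq:two-sided} corresponds to one choice of the level $g$. Recall the notation \eqref{Eq:PH}.

\subsection{The bound from below}\label{S:lower}

\begin{proposition}\label{Prop:lower}
Let $u$ be a continuous super-solution that is nonnegative in $\overline B_{3\rho}(x_o)\times[t_o-\tau,t_o]\subset E_T$. Then
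\[
\min\{\mathsf H,\mathsf P_+\}\le\gm\big(u(x_o,t_o)+\mathsf P_-\big).
\]
\end{proposition}

\begin{proof}
Let $\Lambda$ be the constant of Lemma~\ref{Lm:comp} for $A=1$. For real numbers $\xi$ and $m\le1$,
\[
(\xi-m)_+^{p-1}\ge2^{2-p}\xi_+^{p-1}-1,\qquad(m-\xi)_+^{p-1}\le2^{p-2}(\xi_-^{p-1}+1).
\]
Also, $|x-y|^{-N-sp}\ge\omega(y)$ for $x\in B_1$, and $\omega$ is integrable. Hence there is $\lambda=\lambda(\data)\ge1$ such that, for any function $u$ satisfying \eqref{Eq:integrable}, a.e.\ $t$, and all $m\le1$ and $x\in B_1$,
\begin{equation}\label{Eq:source}
c_o\int_{\rn}\frac{(u(y,t)-m)_+^{p-1}}{|x-y|^{N+sp}}\dy-c_1\int_{\rn}(m-u(y,t))_+^{p-1}\omega\dy-\Lambda\ge\frac{F_+(t)}\lambda-\lambda\big(F_-(t)+1\big).
\end{equation}

Put $k:=\min\{\mathsf P_+/\lambda,\ (4\lambda)^{-1/(p-2)}\mathsf H\}$. We may assume $k>0$. Rescale at $(x_o,t_o)$ with parameters $k,\rho$. The time interval becomes $[-\tau',0]$, and by \eqref{Eq:scaling},
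\[
\tau'=\Big(\frac k{\mathsf H}\Big)^{p-2}\le\frac1{4\lambda},\qquad\int_{-\tau'}^0F_+\dt=\frac{\mathsf P_+}k\ge\lambda,\qquad\int_{-\tau'}^0F_-\dt=\frac{\mathsf P_-}k .
\]
Define
\[
m(t):=\min\Big\{1,\ \frac1\lambda\int_{-\tau'}^tF_+\dd\eta\Big\}-\lambda\int_{-\tau'}^t(F_-+1)\dd\eta .
\]
We apply Lemma~\ref{Lm:comp} to the sub-solution $-u$ with $g=-m$, so that $v=m-u$. We have $u\ge0$ in $B_3\times[-\tau',0]$, $m\le1$ and $m(-\tau')=0$. This gives \eqref{Eq:H1} and the initial condition. Condition \eqref{Eq:H2} holds because $m'$ is a.e.\ at most the right side of \eqref{Eq:source}. The lemma yields
\[
u(0,0)\ge m(0)-\frac12\ge1-\frac{\lambda\mathsf P_-}k-\frac14-\frac12 .
\]
In the original variables this reads $k\le4\big(u(x_o,t_o)+\lambda\mathsf P_-\big)$.
\end{proof}

\subsection{The bound from above}\label{S:upper}

\begin{proposition}\label{Prop:upper}
Let $u$ be a continuous sub-solution, and let $\overline B_\rho(x_o)\times[t_o-\tau,t_o]\subset E_T$. Then
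\[
u(x_o,t_o)\le\max\{\mathsf H,\gm\mathsf P_+\}.
\]
\end{proposition}

\begin{proof}
Put $\beta:=(N+sp)/s$ and $A:=2^\beta$, and let $\Lambda$ be the corresponding constant of Lemma~\ref{Lm:comp}.

\smallskip
\underline{\it Step 1.} Suppose that the domain contains $\overline B_3\times[-1,0]$, that $u\le A$ there, and that $u(0,0)=1$. We claim that
\begin{equation}\label{Eq:mass}
\int_{-1}^0F_+\dt\ge\frac1{4\lambda}
\end{equation}
for some $\lambda=\lambda(\data)>0$. With $\lambda$ still to be chosen, define on $[-1,0]$
\[
g(t):=\frac14-At+\lambda\int_{-1}^tF_+\dd\eta .
\]
Then $g\ge\frac14$ and $g(-1)\ge A$. So $v=u-g$ satisfies \eqref{Eq:H1} and the initial condition, and $v_+\le u_+$. Since $v_-+u_+\ge\frac14$, one of $v_-$ and $u_+$ is at least $\frac18$ at each point. Thus $v_-^{p-1}\ge8^{1-p}-u_+^{p-1}$. For $x\in B_1$ and $r\in(0,1]$ it follows that
\[
\int_{\rn}\frac{v_-^{p-1}(y,t)}{|x-y|^{N+sp}}\dy\ge\frac1{r^{N+sp}}\int_{B_r(x)}v_-^{p-1}(y,t)\dy\ge\frac{8^{1-p}|B_1|}{r^{sp}}-\Big(\frac3r\Big)^{N+sp}F_+(t).
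\]
Fix $r$ so small that $c_o8^{1-p}|B_1|r^{-sp}\ge\Lambda+A$, and put $\lambda:=c_1+c_o(3/r)^{N+sp}$. Since $g'=\lambda F_+-A$, condition \eqref{Eq:H2} holds. Lemma~\ref{Lm:comp} gives $1\le g(0)+\frac12$, which is \eqref{Eq:mass}.

\smallskip
\underline{\it Step 2.} In the general case, we may assume $k:=u(x_o,t_o)>\mathsf H$, so that $k^{2-p}\rho^{sp}<\tau$. Rescale at $(x_o,t_o)$ with parameters $k,\rho$. Then $u(0,0)=1$, and the domain contains $Q:=\overline B_1\times[-1,0]$. By \eqref{Eq:scaling}, it suffices to show that $\int_{-1}^0F_+\dt\ge1/\gm$.

Let $d(x,t):=\min\{1-|x|,1+t\}$, and let $(x_1,t_1)$ be a maximum point of $d^\beta u$ on $Q$. Put $M:=u(x_1,t_1)$ and $d_1:=d(x_1,t_1)$. Then $Md_1^\beta\ge1$, and so $d_1\in(0,1]$ and $M\ge1$. Define
\[
R:=(d_1/6)^{1/s},\qquad\theta:=M^{2-p}R^{sp}.
\]
Both $3R$ and $\theta$ are at most $d_1/2$. Hence $\overline B_{3R}(x_1)\times[t_1-\theta,t_1]$ lies in $Q$, and on this cylinder $d\ge d_1/2$. By maximality, $u\le2^\beta M=AM$ there. So Step~1 applies after rescaling at $(x_1,t_1)$ with parameters $M,R$. Using \eqref{Eq:scaling} and $R+|y-x_1|\ge\frac R2(1+|y|)$, we obtain
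\[
\frac M{4\lambda}\le\mathsf P_+(x_1,t_1;R,\theta)\le\Big(\frac2R\Big)^{N+sp}\int_{-1}^0F_+\dt .
\]
Since $R^{N+sp}=(d_1/6)^\beta$, this gives $1\le Md_1^\beta\le\gm\int_{-1}^0F_+\dt$.
\end{proof}

\section{Proof of the Harnack type estimates}\label{S:harnack}

We now prove Theorem~\ref{Thm:1}. Rescale at $(x_o,t_o)$ with parameters $u_o,\rho$, and put
\[
J:=(-2\cdot8^{sp}\sigma^{2-p},\ 2\cdot8^{sp}\sigma^{2-p}].
\]
By \eqref{Eq:domain}, $u$ is a nonnegative solution in $B_{100}\times J$, and $u(0,0)=1$. Since $u_-$ vanishes in $B_1\times J$ and $\gH>1$, \eqref{Eq:tail} and \eqref{Eq:scaling} give $\int_JF_-\dt\le\sigma$.

For $x\in B_1$, the ratio of $1+|y-x|$ to $1+|y|$ lies between $\frac12$ and $2$. So Propositions~\ref{Prop:upper} and~\ref{Prop:lower}, with radius $1$, give a constant $\Gamma=\Gamma(\data)\ge1$ such that
\begin{gather}
u(x,t)\le\max\Big\{\tau^{-\frac1{p-2}},\ \Gamma\int_{t-\tau}^tF_+\dd\eta\Big\},\label{Eq:U}\\
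\min\Big\{\tau^{-\frac1{p-2}},\ \int_{t-\tau}^tF_+\dd\eta\Big\}\le\Gamma\big(u(x,t)+\sigma\big),\label{Eq:L}
\end{gather}
whenever $x\in B_1$ and $[t-\tau,t]\subset J$. The constant $\Gamma$ does not depend on $\sigma$, $\kappa$ or $\gH$. We choose
\[
\gH:=2\Gamma,\qquad\delta:=(3\Gamma)^{2-p},\qquad\kappa:=2^{-p}\delta,\qquad0<\sigma\le\min\Big\{\kappa^{\frac1{p-2}},\ \frac1{3\Gamma^2}\Big\}.
\]
All time intervals used below lie in $[-2^{p-1},\sigma^{2-p}]$, which is contained in $J$ because $\sigma\le\frac13$.

\subsection{The representation type estimates}
At the point $(0,0)$, use \eqref{Eq:L} with $\tau=\delta$ and \eqref{Eq:U} with $\tau=2$. Since $\delta^{-1/(p-2)}=3\Gamma>\Gamma(1+\sigma)$ and $2^{-1/(p-2)}<1$, we obtain
\begin{equation}\label{Eq:moments}
\int_{-\delta}^0F_+\dt\le2\Gamma\qquad\text{and}\qquad\int_{-2}^0F_+\dt\ge\frac1\Gamma .
\end{equation}
As $2^{sp}\kappa\le\delta$ and $2\le2^{p-1}$, it follows that
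\[
\frac{\kappa\sigma}{\gH}\int_{-2^{sp}\kappa}^{-\kappa}F_+\dt\le1\le\gH\int_{-2^{p-1}}^0F_+\dt .
\]
By \eqref{Eq:scaling}, this is \eqref{Eq:repr}.

\subsection{The backward estimate}
Let $x\in B_1$ and $t\in[-\kappa,0]$. Then $[t-\kappa,t]\subset[-\delta,0]$. So \eqref{Eq:U} with $\tau=\kappa$ and \eqref{Eq:moments} give
\[
u(x,t)\le\max\big\{\kappa^{-\frac1{p-2}},\ 2\Gamma^2\big\}\le\sigma^{-1}.
\]
For $t=-\kappa$, this is the left inequality in \eqref{Eq:harnack}.

\subsection{The forward estimate}
Let $x\in B_1$ and $t\in[0,\kappa\sigma^{2-p}]$, and take $\tau:=t+2$. Since $\kappa\sigma^{2-p}\ge1$, we have $\tau\le3\kappa\sigma^{2-p}\le\delta\sigma^{2-p}$. Hence $\tau^{-1/(p-2)}\ge3\Gamma\sigma$. By \eqref{Eq:moments}, also $\int_{-2}^tF_+\dd\eta\ge1/\Gamma\ge3\Gamma\sigma$. Therefore \eqref{Eq:L} gives
\[
3\Gamma\sigma\le\Gamma\big(u(x,t)+\sigma\big),
\]
and so $u(x,t)\ge\sigma$. For $t=\kappa\sigma^{2-p}$, this is the right inequality in \eqref{Eq:harnack}. The proof of Theorem~\ref{Thm:1} is complete.\qed

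\section{Proof of the strong maximum principle}\label{S:smp}

Under the assumptions of Theorem~\ref{Thm:2} we have $\mathsf P_-=0$. Suppose $u(x_o,t_o)=0$, and fix $\rho$ with $\overline B_{3\rho}(x_o)\subset E$. Since $\mathsf H>0$, Proposition~\ref{Prop:lower} gives $\mathsf P_+(x_o,t_o;\rho,\tau)=0$ for every $\tau<t_o$. Hence $u=0$ a.e.\ in $\rn\times(0,t_o]$.

Suppose instead that $u(x_o,t_o)>0$. By continuity, $u$ is positive on a subset of $E\times(0,t_o)$ of positive measure. By the first part, $u$ cannot then vanish at any point of $E\times[t_o,T)$.\qed

\end{document}
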